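\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\comp}{\mathbf{Comp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\id}{\mathit{id}}

\title{A short proof that the category of 3-computads\\
is not cartesian closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Makkai and Zawadowski that
$3$-computads do not form a cartesian closed category, and that computads and
$n$-computads, for $n>2$, do not form locally cartesian closed categories. The
proof uses an involution of a computad with five generators, and it computes
no product and no colimit. It applies to every full subcategory of computads
containing this computad and its $2$-skeleton.
\end{abstract}

\section{Introduction}

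By an observation of Schanuel, recorded in \cite{CJ}, $2$-computads are
presheaves. Makkai and Zawadowski \cite{MZ} proved that $\comp_3$ is not even
cartesian closed, and deduced that $\comp$ and $\comp_n$, for $n>2$, are not
locally cartesian closed; see also \cite[Chapter 16]{Book}. Their proof depends
on Schanuel's result and on a theorem of Carboni and Johnstone \cite{CJ} about
Artin glueing. The simplest earlier proof known to us is that of Cheng
\cite{Cheng}, who exhibits a coequalizer not preserved by a functor
$-\times B$. It requires describing three products and two coequalizers and
checking their universal properties, in the main instance by a case analysis.

The proof below needs neither the glueing theorem nor these computations. We
assume cartesian closedness, so that products are given and need not be
described. For a computad $A$ with an involution $\sigma$, we then define a map
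$A\times A\to A$ that is not invariant under $\sigma\times 1$, although its
transpose $A\to A^A$ is invariant under $\sigma$. All $n>2$ are treated at
once. So is any full subcategory containing $A$ and its $2$-skeleton, even if
its products and colimits differ from those of $\comp$.

The underlying obstruction is the one found in \cite{MZ}, and comes from the
Eckmann--Hilton argument. Our $A$ is a variant of Cheng's computad, with the
$3$-dimensional generator doubled. The cells $\delta(f)$ and $\tau(f)$ below
correspond to the two $3$-cells of her main product, and their domains to the
two $2$-cells compared in \cite{MZ}. Cheng also uses the fact that a product
with a $2$-computad has no $3$-dimensional generators. Symmetries such as
$\sigma$ are known to obstruct a description of computads as presheaves, cf.\
\cite[Section 2]{Henry}. Our contribution is the transposition argument that
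replaces the computation of products and coequalizers.

\section{Computads}

We recall the definition, which goes back to Street \cite{Street}, in the
terminology of \cite{MZ}. All higher categories are strict. We write $d$ and
$c$ for domain and codomain, and $\tr_k$ for truncation to dimension $k$. The
vertical and horizontal compositions of $2$-cells are denoted by $\circ$
and~$*$.

A \emph{computad} is an $\omega$-category $X$ with, for each $k$, a set of
$k$-cells called \emph{$k$-indets} (generators). Every $0$-cell is an indet,
and for $k\geq 1$ the $k$-indets are freely adjoined, in the following sense.
\begin{itemize}
\item[(F)] Let $Y$ be a $k$-category and $u:\tr_{k-1}X\to\tr_{k-1}Y$ a
$(k-1)$-functor. Choose, for each $k$-indet $e$ of $X$, a $k$-cell
$u(d(e))\to u(c(e))$ of $Y$. Then $u$ has a unique extension to a $k$-functor
$\tr_kX\to Y$ with these values on the $k$-indets.
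\end{itemize}
A \emph{map} of computads is an $\omega$-functor sending $k$-indets to
$k$-indets, for all $k$. This defines the category $\comp$. By (F), two maps
that agree on indets are equal. We identify $\comp_n$ with the full subcategory
of computads having no indets above dimension $n$. Since maps preserve indets,
\emph{a computad that has a map to an $n$-computad is an $n$-computad}.

We shall use two standard facts about $2$-cells.
\begin{itemize}
\item[(E)] If $x$ is a $0$-cell and $a,b:\id_x\to\id_x$ are $2$-cells, then
$a\circ b=b\circ a$.
\item[(N)] If $p,q,r,s$ are $2$-indets of a computad $X$ and
$p\circ q=r\circ s$, then $p\in\{r,s\}$.
\end{itemize}
Fact (E) is the Eckmann--Hilton argument. With $e=\id_{\id_x}$, the unit and
interchange laws give
\[ a\circ b=(a*e)\circ(e*b)=a*b=(e*b)\circ(a*e)=b\circ a. \]
For (N) one counts occurrences of $p$, cf.\ \cite[Section 1.2]{Henry}. Regard
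$(\mathbb N,+)$ as a $2$-category with one $0$-cell and one $1$-cell. By (F),
there is a $2$-functor $\tr_2X\to\mathbb N$ sending $p$ to $1$ and all other
$2$-indets to $0$. It is positive on $p\circ q$, and it vanishes on $r\circ s$
unless $p\in\{r,s\}$.

\section{The counterexample}

Let $A$ be the $3$-computad whose indets are
\[ x \ \text{ in dimension } 0,\qquad
   a,b:\id_x\to\id_x \ \text{ in dimension } 2, \]
\[ f,g:a\circ b\to a\circ b \ \text{ in dimension } 3. \]
Let $S$ be its $2$-skeleton, with indets $x,a,b$, and let $i:S\to A$ be the
inclusion. By (E), exchanging $a$ and $b$ fixes $a\circ b$. So by (F) there is
a map $\sigma:A\to A$ that exchanges $a$ and $b$ and fixes $x$, $f$ and $g$.

\begin{lemma}\label{notcc}
No full subcategory $\C$ of $\comp$ containing $A$ and $S$ is cartesian closed.
In particular, $\comp_3$ is not.
\end{lemma}

\noindent{\it Proof.}
Suppose that $\C$ is cartesian closed, and take all products and exponentials
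in $\C$. Let $\pi_1,\pi_2:A\times A\to A$ be the projections, and consider the
maps
\[ \delta=\langle 1,1\rangle,\quad
   \tau=\langle\sigma,1\rangle=(\sigma\times 1)\delta
   \quad:\ A\longrightarrow A\times A. \]
The $2$-indets $\delta(a)$, $\tau(a)$, $\tau(b)$ have projections $(a,a)$,
$(b,a)$, $(a,b)$, respectively, so they are distinct. By (N),
$\delta(a)\circ\delta(b)\neq\tau(a)\circ\tau(b)$. These are the domains of the
$3$-indets $\delta(f)$ and $\tau(f)$, and hence $\delta(f)\neq\tau(f)$.

As $A\times A$ maps to $A$, it is a $3$-computad. Let $h:A\times A\to A$ agree
with $\pi_2$ in dimensions $\leq 2$, send $\delta(f)$ to $f$, and send every
other $3$-indet to $g$. This map exists by (F), because $\pi_2$ sends each
$3$-indet to $f$ or $g$, and these two are parallel. We have
$h(\delta(f))=f$ and $h(\tau(f))=g$, so
\begin{equation}\label{moved}
 h(\sigma\times 1)\neq h. \tag{$*$}
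\end{equation}

As $S\times A$ maps to $S$, it is a $2$-computad. Therefore $hw=\pi_2w$ for
every map $w:S\times A\to A\times A$. In particular
\[ h(\sigma i\times 1)=h(i\times 1), \]
both sides being the projection $S\times A\to A$. For the transpose
$\widehat h:A\to A^A$ of $h$ this says that
$\widehat h\sigma i=\widehat h i$, that is, $\widehat h\sigma$ and $\widehat h$
agree on $x$, $a$ and $b$. They also agree on $f$ and $g$, which $\sigma$
fixes. Thus $\widehat h\sigma=\widehat h$. Transposing back gives
$h(\sigma\times 1)=h$, contradicting \eqref{moved}. \hfill$\Box$

\begin{theorem}[Makkai--Zawadowski]
None of the categories $\comp$ and $\comp_n$, for $n>2$, is cartesian closed or
locally cartesian closed.
\end{theorem}

\noindent{\it Proof.}
Each of them contains $A$ and $S$, so by Lemma~\ref{notcc} none is cartesian
closed. A category is isomorphic to its slice over a terminal object, so it
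remains to see that each has a terminal object. Build a computad $T$ by
starting with one $0$-cell and adjoining, for $k=1,2,\ldots$ in turn, exactly
one $k$-indet $s\to t$ for every ordered pair $(s,t)$ of parallel
$(k-1)$-cells. By (F) and induction on $k$, every computad has exactly one map
to $T$. Stopping at $k=n$ gives a terminal object of $\comp_n$. \hfill$\Box$

\medskip
\noindent{\em Remark.}
Elementary toposes are cartesian closed. Hence no full subcategory of $\comp$
containing $A$ and $S$ is an elementary topos, and in particular none is a
presheaf category. This agrees with the known positive results: $\comp_2$ omits
$A$, while the many-to-one and the non-unital computads (see \cite{Henry}) omit
both $A$ and $S$.

\end{document}
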